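\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WO}{\mathring{W}}

\title[Elliptic equations in a half space]{A short proof of
$W^2_p$-estimates in a half space with coefficients measurable in a
tangential direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-divergence form elliptic equations in a half space whose
coefficients are measurable functions of one tangential variable. Dong
proved that the Dirichlet problem is solvable in $W^2_p$ for $1<p\le 2$,
and the Neumann problem for $2\le p<\infty$. We give a short,
self-contained proof of both theorems. It uses only integration by parts,
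the Sobolev inequality, and a covering argument. No H\"older estimate and
no earlier $L_p$ theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
Lu-\lambda u:=a^{ij}(x^2)D_{ij}u-\lambda u=f
\end{equation}
in $\bR^d_+=\{x\in\bR^d:x^1>0\}$, where $d\ge2$ and $\lambda\ge0$. The
coefficients are symmetric measurable functions of the tangential variable
$x^2$, and for some $\delta\in(0,1)$,
\begin{equation}\label{ell}
a^{ij}\xi^i\xi^j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad
|a^{ij}|\le\delta^{-1}.
\end{equation}

In the whole space, the $W^2_p$-estimate for coefficients depending on one
variable is due to Chiti \cite{Chi} for $p=2$, to Kim and Krylov
\cite{KK07} for $p>2$, and to Dong \cite{D12} for $p<2$. If that variable
is normal to the boundary, the half space can be treated by reflection. If
it is tangential, reflection produces coefficients which are rough in two
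directions, and for these the results of Dong and Krylov \cite{DKr10} cover
only $p\in[2,2+\varepsilon)$. The tangential case was settled by Dong
\cite[Theorems 3.1 and 3.4]{D13}, who obtained the estimate
\begin{equation}\label{main}
\lambda\|u\|_{L_p}+\lambda^{1/2}\|Du\|_{L_p}+\|D^2u\|_{L_p}
\le N(d,\delta,p)\|Lu-\lambda u\|_{L_p},
\end{equation}
and unique solvability for $\lambda>0$, under the Dirichlet condition when
$p\in(1,2]$ and under the Neumann condition when $p\in[2,\infty)$. Both
ranges are sharp; see \cite[Remark 3.2]{D13} and \cite{DK14b}. Dong and Kim
\cite{DK14a} extended these results to parabolic equations.

The proof in \cite{D13} first invokes the whole space theorem. After a
change of variables, it then develops a $W^1_p$ theory for two classes of
divergence form operators, with Dirichlet and with conormal conditions.
That theory rests on H\"older estimates for certain combinations of
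derivatives, which come from the De Giorgi--Nash--Moser theorem and Gehring's
reverse H\"older inequality. It is completed by Agmon's device and by
Krylov's method \cite{Kr07}, based on the Fefferman--Stein theorem. The
proof in \cite{DK14a} follows a similar plan, and we know of no other.

Our aim is to prove the two theorems of Dong (Theorems \ref{thmD} and
\ref{thmN} below) without any of these tools. We do not use the
Calder\'on--Zygmund estimate for the Laplacian either. The variants for
coefficients with small partial mean oscillation \cite[Section 4]{D13} are
not discussed here.

The idea is as follows. Write $x=(x',x'')$ with $x'=(x^1,x^2)$. To prove
$L_p$ bounds for all $p>2$ one does not need H\"older continuity of local
solutions. By a real variable lemma of Shen \cite{Shen}, local $L_q$ bounds
for all finite $q$ are enough. In the plane these follow from Caccioppoli's
inequality alone, because $W^1_2\subset L_q$. The variables $x''$ cost
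nothing, since the equation can be differentiated in them at will. This
gives a general principle (Proposition \ref{prop}):
\emph{an $L_2$-bounded operator which commutes with translations in $x''$
and obeys a Caccioppoli inequality is $L_p$-bounded for all
$p\in[2,\infty)$.}
For the Neumann problem we apply it to the solution operator. For the
Dirichlet problem we apply it to the adjoint of the solution operator. What
remains is $L_2$ theory.

Besides Shen's lemma, several ingredients are borrowed. The hidden
divergence structure of $L$ was exploited in \cite{D12,D13}; here we expose
it by dividing by $a^{22}$. From \cite{D13} we take the observation that
the normal derivative of a Neumann solution solves a Dirichlet problem, and
the use of Sobolev's inequality in $x'$ and $x''$ separately. Our $L_2$
estimate is a variant of \cite[Theorem 3.1]{DK14a}. Adjoint solutions are a
familiar route to exponents below $2$; see, for instance, \cite{DEK}. Our
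contribution is to combine these ingredients through the principle above,
so that the rest of the earlier proof can be dropped.

Section \ref{sec2} contains the principle and the $L_2$ estimates. The
theorems are stated and proved in Section \ref{sec3}. A proof of Shen's
lemma is included in the appendix.

\section{Auxiliary estimates}\label{sec2}

Functions are real or vector valued. Spaces and integrals are taken over
$\bR^d_+$ unless another set is shown, and $\WO^1_2$ is the closure of
$C_0^\infty(\bR^d_+)$ in $W^1_2$. When $d=2$, everything involving $x''$ is
to be omitted. For $x_0\in\bR^d_+$ and $r>0$, let
$$
Q_r(x_0)=\{x\in\bR^d_+:\max_i|x^i-x_0^i|<r\}.
$$
This is a box whose sides have lengths between $r$ and $2r$. We write $Q_r$
when the center is understood, and $(f)_Q$ for the average of $f$ over $Q$.

The first lemma is a half space version of \cite[Theorem 3.1]{Shen}, which
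was inspired by Caffarelli and Peral \cite{CP98}. It is proved in the
appendix.

\begin{lemma}\label{shen}
Let $2<p<q<\infty$ and $\kappa,K\ge1$. Let
$T:L_2(\bR^d_+;\bR^{n_1})\to L_2(\bR^d_+;\bR^{n_2})$ be a linear operator
of norm at most $K$. Suppose that, for all $x_0\in\bR^d_+$ and $r>0$,
\begin{equation}\label{rh}
(|Tf|^q)^{1/q}_{Q_r(x_0)}\le K(|Tf|^2)^{1/2}_{Q_{\kappa r}(x_0)}
\end{equation}
whenever $f\in L_2$ vanishes in $Q_{\kappa r}(x_0)$. Then
$\|Tf\|_{L_p}\le N\|f\|_{L_p}$ for $f\in L_2\cap L_p$, where
$N=N(d,p,q,\kappa,K)$.
\end{lemma}

Here is the principle described in the introduction.

\begin{proposition}\label{prop}
Let $T:L_2(\bR^d_+;\bR^{n_1})\to L_2(\bR^d_+;\bR^{n_2})$ be a linear
operator of norm at most $K$ which commutes with translations in $x''$.
Suppose that, for all $x_0\in\bR^d_+$ and $r>0$, we have
$Tf\in W^1_2(Q_r(x_0))$ and
\begin{equation}\label{cacc}
r\|D(Tf)\|_{L_2(Q_r(x_0))}\le K\|Tf\|_{L_2(Q_{2r}(x_0))}
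\end{equation}
whenever $f\in C_0^\infty(\bR^d_+)$ vanishes in $Q_{2r}(x_0)$. Then, for
every $p\in[2,\infty)$,
$$
\|Tf\|_{L_p}\le N(d,p,K)\|f\|_{L_p},\qquad f\in L_2\cap L_p .
$$
\end{proposition}

\begin{proof}
Let $p>2$. We verify \eqref{rh}, with a constant $N(d,p,K)$, for $q=p+1$
and $\kappa=2^{d-1}$. The hypotheses are invariant under dilations, so we
may take $r=1$. By density and Fatou's lemma, we may also assume that the
function $f$, which vanishes in $Q_\kappa$, belongs to
$C_0^\infty(\bR^d_+)$.

Put $W=Tf$. Taking difference quotients, we see that
$D^\alpha_{x''}W=TD^\alpha_{x''}f$ for every multi-index $\alpha$. Hence
\eqref{cacc} gives
$$
\|D^\alpha_{x''}W\|_{W^1_2(Q_\rho)}\le
N\|D^\alpha_{x''}W\|_{L_2(Q_{2\rho})},\qquad 1\le\rho\le\kappa/2 .
$$
Use this with $\rho=1,2,\ldots,2^{|\alpha|}$, removing one derivative each
time. The result is
\begin{equation}\label{iter}
\sum_{|\alpha|\le d-2}\|D^\alpha_{x''}W\|_{W^1_2(Q_1)}
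\le N\|W\|_{L_2(Q_\kappa)} .
\end{equation}
Write $Q_1=Q'\times Q''$ with $Q'\subset\bR^2$. We have the embeddings
$W^1_2(Q')\subset L_q(Q')$ and $W^{d-2}_2(Q'')\subset L_\infty(Q'')$.
Applying them in this order, we obtain for almost every $x''\in Q''$,
\begin{align*}
\|W(\cdot,x'')\|_{L_q(Q')}^2
&\le N\int_{Q'}\big(|W|^2+|D_{x'}W|^2\big)(x',x'')\,dx'\\
&\le N\sum_{|\alpha|\le d-2}\|D^\alpha_{x''}W\|^2_{W^1_2(Q_1)} .
\end{align*}
Together with \eqref{iter} this proves \eqref{rh}, and Lemma \ref{shen}
applies.
\end{proof}

We turn to the equation. For $p\in(1,\infty)$, set
$$
\cD_p=\{u\in W^2_p:u|_{x^1=0}=0\},\qquad
\cN_p=\{u\in W^2_p:D_1u|_{x^1=0}=0\}.
$$
In both spaces the smooth functions with bounded support are dense. To see
this, take the odd or even extension in $x^1$, then mollify and cut off
using even functions.

Order the indices as $1\prec3\prec\cdots\prec d\prec2$, and define
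$c=1/a^{22}$ and
$$
b^{ij}=2ca^{ij}\ \text{ if }i\prec j,\qquad
b^{ij}=ca^{ij}\ \text{ if }i=j,\qquad
b^{ij}=0\ \text{ if }j\prec i .
$$
Instead of $L$ we work with
$$
Pu:=c(Lu-u)=b^{ij}D_{ij}u-cu .
$$
Its coefficients depend only on $x^2$ and satisfy
\begin{equation}\label{b}
\begin{gathered}
b^{ij}\xi^i\xi^j\ge\delta^2|\xi|^2,\qquad |b^{ij}|\le2\delta^{-2},\qquad
\delta\le c\le\delta^{-1},\\
b^{22}=1,\qquad b^{2j}=0\ \ (j\ne2),\qquad b^{i1}=0\ \ (i\ne1).
\end{gathered}
\end{equation}
In particular, \emph{$b^{ij}$ never depends on $x^i$}, so $P$ is also in
divergence form:
\begin{equation}\label{div}
\int wPu\,dx=-\cB(u,w)\qquad\text{for }u\in W^2_2,\ w\in\WO^1_2,
\end{equation}
where
$$
\cB(u,w)=\int\big(b^{ij}D_juD_iw+cuw\big)\,dx,\qquad
\cB(u,u)\ge\delta^2\|u\|_{W^1_2}^2 .
$$

\begin{lemma}\label{L2}
The operator $P$ maps each of $\cD_2$ and $\cN_2$ bijectively onto $L_2$,
and on both spaces $\|u\|_{W^2_2}\le N(d,\delta)\|Pu\|_{L_2}$.
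\end{lemma}

\begin{proof}
The operator $\Delta-1$ is bijective, by reflection and the Fourier
transform. The operators $tP+(1-t)(\Delta-1)$, $0\le t\le1$, all satisfy
\eqref{b}. By the method of continuity, it is therefore enough to derive
the estimate from \eqref{b}. We may assume that $u$ is smooth with bounded
support.

We claim that, for each pair $(i,j)$,
$$
\int b^{ij}D_{ij}u\,D_{11}u\,dx=\int b^{ij}D_{1j}u\,D_{1i}u\,dx .
$$
For $i=1$ the integrands coincide, and for $i\ge2$, $j=1$ they vanish. For
$i,j\ge2$, integrate by parts in $x^1$ and then in $x^i$. There is no
boundary term, because $D_{ij}u\,D_1u=0$ on $\{x^1=0\}$ under either
boundary condition. Since $uD_1u=0$ there as well, we get
$\int Pu\,D_{11}u\,dx=\cB(D_1u,D_1u)$. Consequently,
\begin{equation}\label{normal}
\|D_1u\|_{W^1_2}\le N\|Pu\|_{L_2}.
\end{equation}

Next, let $P'$ and $\cB'$ be obtained from $P$ and $\cB$ by deleting the
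terms with $i=1$ or $j=1$. By \eqref{normal},
$\|P'u\|_{L_2}\le N\|Pu\|_{L_2}$. Integration by parts in the tangential
variables only gives
$$
\int P'u\,(\Delta_{x''}u-u)\,dx
=\cB'(u,u)+\sum_{k\ge3}\cB'(D_ku,D_ku)\ge\delta^2E^2,
$$
where
$$
E^2=\|u\|_{L_2}^2+\sum_{j\ge2}\|D_ju\|_{L_2}^2
+\sum_{j\ge2,\,k\ge3}\|D_{jk}u\|_{L_2}^2 .
$$
The integral is at most $NE\|P'u\|_{L_2}$, so $E\le N\|Pu\|_{L_2}$. The one
remaining derivative, $D_{22}u$, is read off from the formula for $Pu$.
\end{proof}

Given $x_0\in\bR^d_+$ and $r>0$, we fix a smooth cutoff function $\zeta$ on
$\overline{\bR^d_+}$ such that
\begin{equation}\label{zeta}
\begin{gathered}
\zeta=1\ \text{ in }Q_r,\qquad
\zeta=0\ \text{ in }\bR^d_+\setminus Q_{2r},\qquad
D_1\zeta|_{x^1=0}=0,\\
|\zeta|+r|D\zeta|+r^2|D^2\zeta|\le N(d).
\end{gathered}
\end{equation}
If $x_0^1\ge2r$, we take $\zeta\in C_0^\infty(Q_{2r})$. If $x_0^1<2r$, we
take a product of one-dimensional cutoff functions whose first factor
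equals $1$ on $[0,x_0^1+r]$.

\begin{lemma}\label{local}
If $v\in\cD_2\cup\cN_2$ and $Pv=0$ in $Q_{2r}(x_0)$, then
$$
r\|Dv\|_{W^1_2(Q_r(x_0))}\le N(d,\delta)\|v\|_{W^1_2(Q_{2r}(x_0))}.
$$
\end{lemma}

\begin{proof}
Put $m=0$ if $r\ge1$, and also if $v\in\cD_2$ and $x_0^1<2r$. Otherwise put
$m=(v)_{Q_{2r}}$. In every case $\zeta(v-m)\in\cD_2\cup\cN_2$, and
$$
\|v-m\|_{L_2(Q_{2r})}\le Nr\|v\|_{W^1_2(Q_{2r})},\qquad
r\|m\|_{L_2(Q_{2r})}\le\|v\|_{L_2(Q_{2r})} .
$$
Indeed, these bounds are trivial for $r\ge1$. For $r<1$ the second follows
from H\"older's inequality and the first from Poincar\'e's, since $v-m$
either has mean zero or vanishes on a face of $Q_{2r}$. Therefore
$$
P\big(\zeta(v-m)\big)
=(b^{ij}+b^{ji})D_i\zeta D_jv+(v-m)b^{ij}D_{ij}\zeta+cm\zeta
$$
has $L_2$ norm at most $Nr^{-1}\|v\|_{W^1_2(Q_{2r})}$. Now apply Lemma
\ref{L2} to $\zeta(v-m)$.
\end{proof}

The last lemma collects the routine reductions. In it, $X_p$ stands either
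for $\cD_p$ throughout or for $\cN_p$ throughout.

\begin{lemma}\label{red}
Let $p\in(1,\infty)$. Suppose that, for all coefficients satisfying
\eqref{ell}, every $u\in X_2$ with $Pu\in L_p$ lies in $W^2_p$ and
satisfies
\begin{equation}\label{goal}
\|u\|_{W^2_p}\le N(d,\delta,p)\|Pu\|_{L_p}.
\end{equation}
Then \eqref{main} holds for all $u\in X_p$ and $\lambda\ge0$, and
$L-\lambda:X_p\to L_p$ is bijective for $\lambda>0$.
\end{lemma}

\begin{proof}
By density, \eqref{goal} holds on all of $X_p$. Thus $P:X_p\to L_p$ is
injective and has closed range. By Lemma \ref{L2} and the hypothesis, the
range contains $L_2\cap L_p$, so it is all of $L_p$. Since $L-1=a^{22}P$,
this settles the case $\lambda=1$. The dilation $x\mapsto\lambda^{1/2}x$
preserves the class of coefficients and gives every $\lambda>0$. Letting
$\lambda\searrow0$ in \eqref{main} gives the estimate for $\lambda=0$.
\end{proof}

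\section{Main theorems and their proofs}\label{sec3}

Recall that $a^{ij}=a^{ij}(x^2)$ are measurable and satisfy \eqref{ell}. We
begin with the Dirichlet problem.

\begin{theorem}\label{thmD}
Suppose that $1<p\le2$. Then \eqref{main} holds for every $\lambda\ge0$ and
every $u\in W^2_p(\bR^d_+)$ vanishing on $\partial\bR^d_+$. If $\lambda>0$
and $f\in L_p(\bR^d_+)$, then \eqref{eq} has exactly one solution in this
class.
\end{theorem}

\begin{proof}
For $f\in L_2$, let $u\in\cD_2$ solve $Pu=f$, and set
$Tf=(D^\alpha u)_{|\alpha|\le2}$. By Lemma \ref{L2}, $T$ is bounded in
$L_2$ and commutes with translations in $x''$. The same is then true of its
adjoint $T^*$. We check \eqref{cacc} for $T^*$.

Let $g=(g_\alpha)_{|\alpha|\le2}\in C_0^\infty(\bR^d_+)$ and
$h=\sum_\alpha(-1)^{|\alpha|}D^\alpha g_\alpha$. By the Lax--Milgram lemma,
there is $w\in\WO^1_2$ such that
\begin{equation}\label{adj}
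\cB(\varphi,w)=-\int h\varphi\,dx\qquad\text{for all }\varphi\in\WO^1_2 .
\end{equation}
For $f$ and $u$ as above we may take $\varphi=u$. Then \eqref{div} yields
$$
\int wf\,dx=-\cB(u,w)=\int hu\,dx=\int g\cdot Tf\,dx .
$$
Hence $T^*g=w$. Now suppose that $g$, and therefore $h$, vanishes in
$Q_{2r}(x_0)$. Choosing $\varphi=\zeta^2w$ in \eqref{adj}, with $\zeta$
from \eqref{zeta}, we find
$$
\delta^2\|\zeta Dw\|_{L_2}^2\le-2\int b^{ij}\zeta w\,D_j\zeta\,D_iw\,dx
\le Nr^{-1}\|\zeta Dw\|_{L_2}\|w\|_{L_2(Q_{2r})} .
$$
This is \eqref{cacc} for $T^*$.

Proposition \ref{prop} now applies to $T^*$ with the exponent
$p'=p/(p-1)\ge2$. Thus, for $f\in L_2\cap L_p$ and $g\in L_2\cap L_{p'}$,
$$
\Big|\int g\cdot Tf\,dx\Big|=\Big|\int fT^*g\,dx\Big|
\le N\|f\|_{L_p}\|g\|_{L_{p'}} .
$$
It follows that $\|Tf\|_{L_p}\le N\|f\|_{L_p}$, which is \eqref{goal}.
Lemma \ref{red} finishes the proof.
\end{proof}

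The Neumann problem requires no duality.

\begin{theorem}\label{thmN}
Suppose that $2\le p<\infty$. Then \eqref{main} holds for every
$\lambda\ge0$ and every $u\in W^2_p(\bR^d_+)$ with $D_1u=0$ on
$\partial\bR^d_+$. If $\lambda>0$ and $f\in L_p(\bR^d_+)$, then \eqref{eq}
has exactly one solution in this class.
\end{theorem}

\begin{proof}
For $f\in L_2$, let $u\in\cN_2$ solve $Pu=f$, and set
$$
V=(u,D_1u,D_3u,\ldots,D_du),\qquad Tf=(V,DV).
$$
Again $T$ is bounded in $L_2$ and commutes with translations in $x''$.

Let $f\in C_0^\infty(\bR^d_+)$. For $k\ge3$, Lemma \ref{L2} applied to
difference quotients shows that $D_ku\in\cN_2$ and $PD_ku=D_kf$. We claim
that $D_1u\in\cD_2$ and $PD_1u=D_1f$. Indeed, $D_1u\in\WO^1_2$ by the
boundary condition. Let $v\in\cD_2$ solve $Pv=D_1f$. For
$\varphi\in C_0^\infty(\bR^d_+)$, \eqref{div} gives
$$
\cB(D_1u,\varphi)=-\cB(u,D_1\varphi)=\int fD_1\varphi\,dx
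=-\int\varphi D_1f\,dx=\cB(v,\varphi).
$$
Since $\cB$ is coercive on $\WO^1_2$, we conclude that $D_1u=v$, as
claimed.

Consequently, if $f$ vanishes in $Q_{2r}(x_0)$, then Lemma \ref{local}
applies to every component of $V$, and this gives \eqref{cacc}. By
Proposition \ref{prop}, $\|Tf\|_{L_p}\le N\|f\|_{L_p}$ for
$f\in L_2\cap L_p$. Now $Tf$ contains all derivatives of $u$ of order at
most two except $D_{22}u$, which is recovered from $Pu=f$. This proves
\eqref{goal}, and Lemma \ref{red} finishes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{shen}}

We use the exit time argument of Acerbi and Mingione \cite{AM07}. Let
$f\in L_2\cap L_p$, let $A\ge1$ be a number to be chosen, and put
$$
F=|Tf|,\qquad H=A^{(q-2)/2}|f|,\qquad G=F^2+H^2\in L_1 .
$$
Below, $N$ depends only on $d,p,q,\kappa$, and $K$.

Fix $t>0$. For almost every $x\in\{F>t\}$, the continuous function
$r\mapsto(G)_{Q_r(x)}$ exceeds $t^2$ for small $r$. It is also at most
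$r^{-d}\|G\|_{L_1}$. So there is a largest $r_x$ at which it equals $t^2$,
and the numbers $r_x$ are bounded. By Vitali's covering lemma, there are
disjoint boxes $Q^j=Q_{r_j}(x_j)$, where $r_j=r_{x_j}$, such that the boxes
$\tilde Q^j=Q_{5r_j}(x_j)$ cover $\{F>t\}$ up to a null set. With
$\hat Q^j=Q_{5\kappa r_j}(x_j)$ we have
$$
(G)_{Q^j}=t^2,\qquad (G)_{\hat Q^j}\le t^2,\qquad |\hat Q^j|\le N|Q^j| .
$$

For a given $j$, split $f=f_1+f_2$ with $f_1=f1_{\hat Q^j}$. The $L_2$
bound for $T$ gives
$$
\int|Tf_1|^2\,dx\le K^2A^{2-q}\int_{\hat Q^j}H^2\,dx\le NA^{2-q}t^2|Q^j| .
$$
Since $|Tf_2|\le F+|Tf_1|$, it follows that $(|Tf_2|^2)_{\hat Q^j}\le Nt^2$.
As $f_2=0$ in $\hat Q^j$, \eqref{rh} yields
$$
\int_{\tilde Q^j}|Tf_2|^q\,dx\le Nt^q|Q^j| .
$$
At each point one of $|Tf_1|$ and $|Tf_2|$ is at least $F/2$. Hence
$$
F^2\le4|Tf_1|^2+2^q(At)^{2-q}|Tf_2|^q\qquad\text{on }\{F>At\}.
$$
Integrating over $\tilde Q^j\cap\{F>At\}$ and summing in $j$, we obtain
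$$
\int_{\{F>At\}}F^2\,dx\le NA^{2-q}\sum_jt^2|Q^j| .
$$
On the other hand,
$$
t^2|Q^j|=\int_{Q^j}G\,dx
\le\int_{Q^j}\big(F^21_{\{2F>t\}}+H^21_{\{2H>t\}}\big)\,dx
+\frac{t^2}{2}|Q^j| .
$$
The $Q^j$ are disjoint, so the last two displays imply
$$
\int_{\{F>At\}}F^2\,dx\le NA^{2-q}
\Big(\int_{\{2F>t\}}F^2\,dx+\int_{\{2H>t\}}H^2\,dx\Big).
$$

Multiply this by $(p-2)t^{p-3}$ and integrate over $t\in(0,k)$. The
left-hand side becomes
$$
I_k:=\int F^2\min(F/A,k)^{p-2}\,dx,
$$
which is finite because $F\in L_2$. Since $\min(2F,k)\le2A\min(F/A,k)$, we
get
$$
I_k\le NA^{p-q}I_k+N\|H\|_{L_p}^p .
$$
As $p<q$, we can fix $A$ so that $NA^{p-q}\le1/2$. Absorbing the first term
and letting $k\to\infty$ gives $\|F\|_{L_p}\le N\|f\|_{L_p}$. \qed

\end{document}
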